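# Three orthogonal vectors: a short proof of the Dunajski–Plansangkate characterisation of the affine sphere equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Plansangkate characterised the affine sphere equation, among reductions of the $SU(2,1)$ Hitchin equations, by three trace conditions. We show that these conditions say that one explicit triple of vectors is, after scaling, an orthonormal frame. This frame is the required gauge transformation. The proof integrates no differential equation and uses no complexification or change of coordinates. It also exposes a missing sign hypothesis in the original statement, and we settle both signs.

## 1. The theorem and its earlier proof

All fields are smooth on a connected open subset of $\mathbb C$, and $E_{ij}$ are the $3\times3$ matrix units. Put $\eta=\operatorname{diag}(1,1,-1)$ and $m^*=-\eta^{-1}\bar m^t\eta$. Given trace-free matrix functions $A_z$ and $Q$, set
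$$A=A_z\,dz+A_z^*\,d\bar z,\qquad D=d+A,\qquad \Phi=Q\,d\bar z,\qquad \Phi^*=Q^*dz .$$
The $SU(2,1)$ Hitchin equations $D\Phi=0$ and $F_A=\Phi\wedge\Phi^*+\Phi^*\wedge\Phi$ read
$$D_zQ=0,\qquad [D_z,D_{\bar z}]+[Q,Q^*]=0. \tag{H}$$

For a real function $\psi$ and a complex function $U$, consider the normal form
$$A_z=\begin{pmatrix}0&a&0\\0&-\frac12\psi_z&-Ue^{-\psi}\\0&0&\frac12\psi_z\end{pmatrix},\qquad Q=aE_{13},\qquad a=\frac{e^{\psi/2}}{\sqrt2}, \tag{N}$$
and the equations
$$\psi_{z\bar z}+\frac{\varepsilon}{2}e^{\psi}+|U|^2e^{-2\psi}=0,\qquad U_{\bar z}=0. \tag{AS}$$
These describe elliptic affine spheres for $\varepsilon=1$ and hyperbolic affine spheres for $\varepsilon=-1$ [SW, LM].

The conditions of [DP] are the following.

- **(C1)** $Q$ has minimal polynomial $t^2$, and $\tau:=\operatorname{Tr}(QQ^*)\neq0$.
- **(C2)** $\operatorname{Tr}\big((D_zQ^*)^2\big)=0$.
- **(C2′)** $\operatorname{Tr}\big((D_zQ^*)^2(D_{\bar z}Q)^2\big)\ne0$.
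- **(C3)** $T=0$, where
$$T=\operatorname{Tr}\big[(QQ^*)^4-(Q^*Q)^2(D_zQ^*)(D_{\bar z}Q)+Q^*Q(D_zQ^*)QQ^*(D_{\bar z}Q)\big].$$

### What was known

Theorem 1.1 of [DP] makes two assertions. First, (N) solves (H) if (AS) holds with $\varepsilon=1$. Second, every solution of (H) satisfying the conditions above is locally equivalent to (N) by gauge and coordinate transformations.

The proof in [DP, §4.1] has five stages.

1. It passes to the holomorphic $SL(3,\mathbb C)$ equations and normalises two Higgs fields by successive changes of Jordan basis.
2. It writes the connection in terms of eight unknown functions and integrates an overdetermined system for a gauge transformation. Condition (C3) supplies the compatibility condition.
3. It reduces the six remaining equations by further integrations.
4. It changes coordinates and applies further gauge transformations.
5. It imposes reality conditions on the resulting complex normal form.

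I know of no other proof of the converse. The later accounts [LM] and [HOP, §2.4] relate affine spheres to Toda and Hitchin equations. They start from the surface or from a prescribed cyclic Higgs field, rather than from trace conditions.

### What is proved here

For $\varepsilon=\pm1$ put $\eta_\varepsilon=\operatorname{diag}(1,\varepsilon,-\varepsilon)$. An *$\varepsilon$-frame* is a smooth matrix function $G$ with
$$\bar G^t\eta\,G=\eta_\varepsilon,\qquad \det G=1.$$
In such a frame the fields become $G^{-1}D_zG=G^{-1}(\partial_zG+A_zG)$ and $G^{-1}QG$, and $*$ is computed with $\eta_\varepsilon$. A $(+1)$-frame is exactly an $SU(2,1)$ gauge transformation. A $(-1)$-frame is such a transformation followed by the relabelling $(e_1,e_2,e_3)\mapsto(-e_1,e_3,e_2)$.

> **Theorem.**
>
> **(a)** Fields of the form (N) in an $\varepsilon$-frame solve (H) if and only if (AS) holds.
>
> **(b)** Let a solution of (H) satisfy (C1), (C2) and (C3), and let $\varepsilon=\operatorname{sign}\tau$. Near every point there is an $\varepsilon$-frame in which it has the form (N), with $e^\psi=2|\tau|$.

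For $\tau>0$ this is [DP, Theorem 1.1], without the hypothesis (C2′) and without coordinate changes.

The hypotheses of [DP] also allow $\tau<0$. Such solutions exist, and for them the printed conclusion is false with $\psi$ real. It becomes true if complex gauge transformations and $\operatorname{Im}\psi=\pi$ are allowed, and in that reading it also follows from the Theorem. Section 3 proves these claims.

The main new point is the proof, which is entirely contained in Section 2. Writing $Q$ as a column times a row turns each trace condition into a relation between inner products. These relations replace all five stages above.

Adapted frames are a classical tool. Ours is a gauge-theoretic counterpart of the affine frame $(f,f_{\bar z},f_z)$ of [SW]. The passage from $v$ to $u$ below is the usual step in a harmonic sequence [EW]. No result from these papers is used.

## 2. Proof of the Theorem

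For a column vector $x$ write $x^\dagger=\bar x^t\eta$ and $\|x\|^2=x^\dagger x$. The latter is a real number of either sign. For matrices write $m^\dagger=-m^*$, so that $(xy^\dagger)^\dagger=yx^\dagger$. Since $A_{\bar z}=A_z^*$, the connection preserves the Hermitian form:
$$D_z(x^\dagger)=(D_{\bar z}x)^\dagger,\qquad D_{\bar z}(x^\dagger)=(D_zx)^\dagger .$$

### Proof of (b)

**Step 1. Three vectors.** A nonzero $3\times3$ matrix of square zero has rank one. So locally
$$Q=vw^\dagger,\qquad Q^*=-wv^\dagger,\qquad w^\dagger v=0,\qquad \tau=-\|v\|^2\|w\|^2\neq0,$$
with $v,w$ smooth. Scale them so that $\|v\|^2=\pm1$. The equation
$$0=D_zQ=(D_zv)w^\dagger+v(D_{\bar z}w)^\dagger$$
says that, for some function $\lambda$,
$$D_zv=\lambda v,\qquad D_{\bar z}w=-\bar\lambda w. \tag{1}$$
Put
$$u=D_{\bar z}v+\bar\lambda v .$$
Then $v^\dagger u=\partial_{\bar z}\|v\|^2=0$, so $u$ is the component of $D_{\bar z}v$ orthogonal to $v$.

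**Step 2. The traces are inner products.** With $y=D_zw-\lambda w$ we have
$$Y:=D_{\bar z}Q=uw^\dagger+vy^\dagger,\qquad D_zQ^*=-Y^\dagger .$$
Since $\operatorname{Tr}Y=0$, we have $y^\dagger v=-w^\dagger u$. Together with $w^\dagger v=0$ this gives
$$\operatorname{Tr}(Y^2)=(w^\dagger u)^2+(y^\dagger v)^2=2(w^\dagger u)^2. \tag{2}$$
This is the complex conjugate of the trace in (C2).

Let $\pi_v,\pi_w$ be the orthogonal projections onto the lines of $v,w$. Then $QQ^*=\tau\pi_v$, $Q^*Q=\tau\pi_w$ and $(1-\pi_v)Y=uw^\dagger$. Using $\tau^2=(\|w\|^2)^2$, we get
$$
\begin{aligned}
T&=\tau^4+\tau^2\operatorname{Tr}\big[\pi_wY^\dagger(1-\pi_v)Y\big]\\
&=\tau^4+\tau^2\|u\|^2\|w\|^2
=\tau^2\|w\|^2\big(\|w\|^2+\|u\|^2\big).
\end{aligned}\tag{3}
$$
Thus **(C2) says $u\perp w$, and (C3) says $\|u\|^2=-\|w\|^2$.**

Hence $v,u,w$ is an orthogonal basis in which $u$ and $w$ have opposite signs. The signature is $(2,1)$, so
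$$\|v\|^2=1,\qquad \|u\|^2=\tau,\qquad \|w\|^2=-\tau. \tag{4}$$

**Step 3. The frame.** Put $a=\sqrt{|\tau|}$, $e^\psi=2a^2$, and
$$G=\Big(v,\ -\frac{\varepsilon u}{a},\ -\frac{\varepsilon w}{a}\Big). \tag{5}$$
By (4), $\bar G^t\eta G=\eta_\varepsilon$, so $|\det G|=1$. Multiplying $v$ and $w$ by a function $k$ with $|k|=1$ leaves $Q$ unchanged. It multiplies $u$, and hence $G$, by $k$. Taking $k$ to be a local cube root of $1/\det G$, we may assume that $\det G=1$.

Since $Qv=Qu=0$ and $Qw=-\tau v$, we have $G^{-1}QG=aE_{13}$.

**Step 4. The connection.** By (H) and (1),
$$D_zD_{\bar z}v=D_{\bar z}(\lambda v)-\tau v,$$
so $D_zu-\lambda u$ is a multiple of $v$. Differentiating $v^\dagger u=0$, $v^\dagger w=0$ and $w^\dagger w=-\tau$ with respect to $z$ gives
$$v^\dagger D_zu=-\tau,\qquad v^\dagger D_zw=0,\qquad w^\dagger D_zw=(\lambda+\psi_z)\|w\|^2 .$$
Therefore
$$D_zv=\lambda v,\qquad D_zu=\lambda u-\tau v,\qquad D_zw=(\lambda+\psi_z)w-Ue^{-\psi}u, \tag{6}$$
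where the last coefficient defines the function $U$.

As $a_z/a=\psi_z/2$, equations (6) say that $G^{-1}D_zG$ is the matrix $A_z$ of (N) plus $\lambda I$. But $G^{-1}D_zG$ is trace-free, because $A$ is trace-free and $\det G=1$. So $\lambda=0$. ∎

### Proof of (a)

Write $p=\psi_z/2$ and $c=-Ue^{-\psi}$, so that $a_z=ap$. Then $D_zQ=(a_z-ap)E_{13}=0$. In an $\varepsilon$-frame, $Q^*=\varepsilon aE_{31}$ and
$$A_z^*=\begin{pmatrix}0&0&0\\-\varepsilon a&\bar p&0\\0&\bar c&-\bar p\end{pmatrix},\qquad
[A_z,A_z^*]=\begin{pmatrix}-\varepsilon a^2&a\bar p&0\\ \varepsilon ap&\varepsilon a^2+|c|^2&-2c\bar p\\0&2\bar cp&-|c|^2\end{pmatrix}.$$
Add $\partial_zA_z^*-\partial_{\bar z}A_z$ and $[Q,Q^*]=\varepsilon a^2(E_{11}-E_{33})$ to this commutator. The result is
$$[D_z,D_{\bar z}]+[Q,Q^*]=\big(\psi_{z\bar z}+\varepsilon a^2+|c|^2\big)(E_{22}-E_{33})+e^{-\psi}\big(U_{\bar z}E_{23}-\overline{U_{\bar z}}\,E_{32}\big).$$
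It vanishes exactly when (AS) holds. ∎

## 3. Complements

### Necessity, uniqueness and globality

Suppose the fields have the form (N) in an $\varepsilon$-frame $(e_1,e_2,e_3)$. Then (C1) holds with $\tau=\varepsilon a^2$. In Step 1 we may take $v=e_1$ and $w=-\varepsilon ae_3$, which gives $\lambda=0$ and $u=-\varepsilon ae_2$. By (2) and (3), conditions (C2) and (C3) hold too. So the three conditions are necessary.

This also shows that every normalising frame has the form (5). Two such frames differ by a phase $k$ with $k^3=1$. The normalising frames therefore form a three-sheeted covering of the domain. In particular, (b) holds globally on every simply connected domain.

### The meaning of (C2′)

With $\lambda=0$ we have $D_zQ^*=-(D_zw)v^\dagger-wu^\dagger$. Squaring and using (6) gives
$$(D_zQ^*)^2=\tfrac{\varepsilon}{2}\,U\,Q^*,\qquad\text{hence}\qquad \operatorname{Tr}\big((D_zQ^*)^2(D_{\bar z}Q)^2\big)=-\tfrac14\tau|U|^2 .$$
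The first formula recovers $U$ in any gauge. The second shows that (C2′) only excludes zeros of $U$.

### The negative sign occurs

With $\eta=\operatorname{diag}(1,1,-1)$, take the constant fields
$$A_z=E_{13}+E_{32},\qquad Q=E_{12}.$$
Then $A_z^*=E_{31}+E_{23}$ and $Q^*=-E_{21}$. Equations (H) hold, because
$$[A_z,Q]=0,\qquad [A_z,A_z^*]=E_{11}-E_{22}=-[Q,Q^*].$$
Also $D_zQ^*=E_{23}-E_{31}$ and $D_{\bar z}Q=E_{32}-E_{13}$. The traces in (C1), (C2), (C2′), (C3) are $-1,0,1,0$ respectively. So all the hypotheses of [DP, Theorem 1.1] hold, and $\tau=-1$.

Gauge transformations preserve $\tau$. A coordinate change that keeps $\Phi$ of type $(0,1)$ is holomorphic, and it multiplies $\tau$ by a positive function. But (N), with this $\eta$, has $\tau=e^\psi/2>0$. So no solution with $\tau<0$ is equivalent to it, and the sign in our Theorem is unavoidable. In [DP] the sign is lost at the last stage, because the preceding complex transformations need not respect the reality conditions.

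### The complexified reading

If $\varepsilon=-1$, apply to (N) the constant gauge transformation $-\operatorname{diag}(1,i,i)\in SL(3,\mathbb C)$. It replaces $a$ by $ia$ and fixes the other entries. This gives (N) for the pair $(\psi+i\pi,-U)$, which solves (AS) with $\varepsilon=+1$. In this weaker sense the printed statement holds for both signs.

## Appendix. The holomorphic version

The route taken in [DP] also yields a holomorphic statement, their Proposition 4.2. We do not need it, but the same three vectors prove it.

Let $A_z,A_{\tilde z},P,Q$ be holomorphic $\mathfrak{sl}(3,\mathbb C)$-valued functions of independent variables $z,\tilde z$, satisfying
$$D_zQ=D_{\tilde z}P=0,\qquad [D_z,D_{\tilde z}]+[P,Q]=0.$$
Read the four conditions with $-P$ for $Q^*$ and $\tilde z$ for $\bar z$. Add to them $P^2=0$ and $\operatorname{Tr}((D_{\tilde z}Q)^2)=0$.

**Proposition** [DP]. *These conditions hold if and only if local gauge transformations and coordinate changes $z\mapsto\hat z(z)$, $\tilde z\mapsto\hat{\tilde z}(\tilde z)$ bring the fields to the following form with $r=b=1$:*
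$$P=E_{13},\quad Q=e^{\phi}E_{31},\quad
A_z=\begin{pmatrix}\phi_z&0&0\\ r&-\phi_z&0\\0&1&0\end{pmatrix},\quad
A_{\tilde z}=\begin{pmatrix}0&be^{-2\phi}&0\\0&0&e^{\phi}\\0&0&0\end{pmatrix}. \tag{7}$$

*Proof.* On either side of the equivalence, $P$ and $Q$ have rank one and square zero, and $\operatorname{Tr}(PQ)\ne0$. Write $Q=vw'$ and $P=wv'$ with independent rows $v',w'$, scaled so that $v'v=1$. Put $e^\phi=\operatorname{Tr}(PQ)=w'w$. As in Step 1,
$$D_zv=\lambda v,\qquad D_zw'=-\lambda w',\qquad D_{\tilde z}v'=\mu v',\qquad D_{\tilde z}w=-\mu w .$$
Put $u=D_{\tilde z}v+\mu v$ and $u'=D_zv'+\lambda v'$, so that $v'u=u'v=0$. Step 2, with primes for daggers, gives
$$\operatorname{Tr}\big((D_{\tilde z}Q)^2\big)=2(w'u)^2,\qquad \operatorname{Tr}\big((D_zP)^2\big)=2(u'w)^2,\qquad T=e^{3\phi}(w'w+u'u).$$
These three quantities vanish exactly when $G=(w,e^{-\phi}u,v)$ is invertible and $G^{-1}$ has rows $e^{-\phi}w',-u',v'$. Their vanishing is independent of coordinates, since a coordinate change scales $u,w'$ by one factor and $u',w$ by another. They vanish for (7), where we may take $G=I$.

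Conversely, suppose they vanish. Scale the columns by $k$ and the rows by $1/k$ to make $\det G=1$. Apply Step 4 with $\tau=-e^\phi$, first to the columns using $D_z$ and then to the rows using $D_{\tilde z}$. This gives (7) for some functions $r,b$, with extra terms $\lambda I$ in $A_z$ and $-\mu I$ in $A_{\tilde z}$. Taking traces gives $\lambda=\mu=0$.

The $(2,1)$ and $(1,2)$ entries of the curvature equation give $r_{\tilde z}=b_z=0$. Finally, $(D_zP)^2=-rP$ and $(D_{\tilde z}Q)^2=-bQ$. So (C2′) means $rb\ne0$, and $r\,dz^3$ and $b\,d\tilde z^3$ are independent of coordinates. Performing the construction in the coordinates $\int r^{1/3}dz$ and $\int b^{1/3}d\tilde z$ gives $r=b=1$. ∎

## References

[DP] M. Dunajski and P. Plansangkate, *Strominger–Yau–Zaslow geometry, affine spheres and Painlevé III*, Comm. Math. Phys. **290** (2009), 997–1024; arXiv:0809.3015.

[EW] J. Eells and J. C. Wood, *Harmonic maps from surfaces to complex projective spaces*, Adv. Math. **49** (1983), 217–263.

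[HOP] S. Heller, C. Ouyang and F. Pedit, *Higgs bundles and SYZ geometry*, arXiv:2203.04224.

[LM] J. Loftin and I. McIntosh, *Cubic differentials in the differential geometry of surfaces*, arXiv:1310.5120.

[SW] U. Simon and C.-P. Wang, *Local theory of affine 2-spheres*, Proc. Sympos. Pure Math. **54**, Part 3 (1993), 585–598.
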